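\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\def\bbr{\mathbb R}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{An Elementary Proof of the Sobolev Inequality\\ for the Stable Heat Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the Sobolev inequality of Arras and Houdr\'e for the fractional gradient of a non-degenerate symmetric $\alpha$-stable L\'evy measure, $\alpha\in(1,2)$. It uses no singular integral, fractional power, maximal function or interpolation theorem. The method also shows that optimizers exist without any further assumption on the measure.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview and main results}
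Since the work of Varopoulos \cite{Var}, Sobolev inequalities have often been derived from the decay of a heat semigroup. This route leads first to an inequality for a fractional power of the generator, and a Riesz transform estimate is then needed to bring in a gradient. Arras and Houdr\'e \cite{AH} carried out both steps for the symmetric stable semigroups. The purpose of this note is to reach their inequality directly.

Let $d\geq1$ and $\alpha\in(1,2)$. We write $|\cdot|$ and $\langle\cdot;\cdot\rangle$ for the Euclidean norm and inner product, and $\|\cdot\|_p$ for the norm of $L^p(\bbr^d,dx)$. A symmetric $\alpha$-stable L\'evy measure on $\bbr^d$ is a measure given in polar coordinates $u=ry$ by
\[
\nu_\alpha(du)=r^{-1-\alpha}\,dr\,\sigma(dy),
\]
where $\sigma$ is a finite symmetric positive measure on $\mathbb S^{d-1}$. Its exponent
\[
\Psi(\xi)=\int_{\bbr^d}\big(1-\cos\langle u;\xi\rangle\big)\,\nu_\alpha(du)
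\]
is homogeneous of degree $\alpha$. The measure is \emph{non-degenerate} if, for some $c>0$,
\begin{equation}\label{eq:nondeg}
\Psi(\xi)\geq c|\xi|^\alpha,\qquad \xi\in\bbr^d.
\end{equation}
Let $p_\alpha$ be the density of the stable probability measure with Fourier transform $e^{-\Psi}$ (see \cite[Section 14]{Sato}). The stable heat semigroup is
\[
P_tf=h_t*f,\qquad h_t(x)=t^{-d/\alpha}p_\alpha(t^{-1/\alpha}x),\qquad t>0,
\]
and the fractional gradient of a Schwartz function $f$ is
\begin{equation}\label{eq:D}
D^{\alpha-1}f(x)=\int_{\bbr^d}\big(f(x+u)-f(x)\big)\,u\,\nu_\alpha(du).
\end{equation}
The main theorem of \cite{AH}, Theorem 1.1 there, is the following inequality, to which we add an explicit constant and the case $d=1$.

\begin{thm}\label{thm:sobolev}
Let $d\geq1$, let $\alpha\in(1,2)$ and let $\nu_\alpha$ be a non-degenerate symmetric $\alpha$-stable L\'evy measure on $\bbr^d$. Let $1<p<d/(\alpha-1)$ and $p_\alpha^*=pd/(d-p(\alpha-1))$. Then, for every $f\in\mathcal C_c^\infty(\bbr^d)$,
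\begin{equation}\label{eq:sobolev}
\|f\|_{p_\alpha^*}\leq C\,\|D^{\alpha-1}f\|_p,
\end{equation}
where
\[
C=\Big(2^{p_\alpha^*-1}\,\frac{p_\alpha^*-1}{p-1}\Big)^{\frac1p}\,
\frac{\|\nabla p_\alpha\|_1\,\|p_\alpha\|_\infty^{(\alpha-1)/d}}{\alpha-1}<+\infty.
\]
\end{thm}
\noindent
As in \cite{AH}, the constant involves the fixed measure $\nu_\alpha$. It must, since $D^{\alpha-1}$ is linear in $\nu_\alpha$.

The proof occupies Sections \ref{sec:prelim} and \ref{sec:sobolev}. Euler's identity for $\Psi$ shows that $|f-P_tf|$ is bounded pointwise by a multiple of an \emph{average} of $|D^{\alpha-1}f|$. We apply Jensen's inequality to this average, with the convex function $(\,\cdot-\lambda)_+$ and a time $t$ adapted to the level $\lambda$. One integration in $\lambda$ then gives \eqref{eq:sobolev}.

The other Sobolev-type theorems in the introduction of \cite{AH} also admit short proofs. They concern the homogeneous space
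\[
\dot W^{\alpha-1,p}=\big\{f\in L^{p_\alpha^*}:\ D^{\alpha-1}f\in L^p\big\},
\]
where $D^{\alpha-1}f$ is understood as a distribution, see \eqref{eq:weak}. The first is \cite[Theorem 1.3]{AH}.

\begin{thm}\label{thm:density}
Under the assumptions of Theorem \ref{thm:sobolev}, $f\mapsto\|D^{\alpha-1}f\|_p$ is a complete norm on $\dot W^{\alpha-1,p}$, and $\mathcal C_c^\infty(\bbr^d)$ is dense for this norm. Moreover, \eqref{eq:sobolev} holds on $\dot W^{\alpha-1,p}$.
\end{thm}
\noindent
It is proved in Section \ref{sec:spaces}. The point is that the commutator of $D^{\alpha-1}$ with a large cut-off tends to zero strongly, so that the Banach--Saks argument of \cite{AH} is not needed. Next, let
\begin{equation}\label{eq:S}
S=\inf\big\{\|D^{\alpha-1}f\|_p^p:\ f\in\dot W^{\alpha-1,p},\ \|f\|_{p_\alpha^*}=1\big\}.
\end{equation}

\begin{thm}\label{thm:optimizer}
Under the assumptions of Theorem \ref{thm:sobolev}, the infimum \eqref{eq:S} is attained.
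\end{thm}
\noindent
This contains \cite[Theorems 1.4 and 1.5]{AH}. Both assume that $\nabla p_\alpha/p_\alpha$ has moments under the stable law. The second, which treats $p\neq2$, also assumes that $\nu_\alpha(B(x,r))=O(r^\gamma)$ uniformly in $|x|=1$, for some $\gamma>d+1-2\alpha$; this excludes stable vectors with independent coordinates when $d\geq4$. Neither assumption is used in Section \ref{sec:optimal}. The isoperimetric inequalities of \cite{AH}, which belong to the case $p=1$, are not considered here.

\subsection{Literature review}
For rotationally invariant $\nu_\alpha$, Theorem \ref{thm:sobolev} is due to Shieh and Spector \cite{SS}, who reduce it to the Hardy--Littlewood--Sobolev inequality. The same reduction is made in \cite[Propositions 4.2 and 4.3]{AH} for two further classes of measures, by means of pointwise kernel bounds. The proof of the general case in \cite{AH} has two parts. Weak-type estimates and the Marcinkiewicz theorem bound $\|f\|_{p_\alpha^*}$ by the $L^p$-norm of a fractional power of the generator. This norm is then compared with $\|D^{\alpha-1}f\|_p$ by duality, using the Riesz transforms of \cite{AH2} and the $L^p$-boundedness of the Hilbert transform. Neither part appears below.

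Our argument combines known ideas. Writing the generator as the divergence of $D^{\alpha-1}/\alpha$, and moving the derivative onto the heat kernel, comes from the proof of \cite[Proposition 1.1]{AH}; we keep the outcome pointwise instead of taking norms. The integrability of $\nabla p_\alpha$ is a case of a theorem of Knopova and Schilling \cite{KS}, and we reprove it by the usual separation of small and large jumps (see also \cite{SSW}). Matching a scale to a level goes back to Hedberg \cite{Hed}, who uses the maximal function, and to Chemin and Xu \cite{CX}. Ledoux \cite{Led} obtained the analogue of Proposition \ref{prop:refined} for the usual gradient by truncating $f$, which relies on the locality of $\nabla$. Closest to our method are Mart\'in and Milman \cite{MM} and Badr \cite{Badr}, who derive such inequalities from rearrangement estimates. Inequality \eqref{eq:level} plays the role of those estimates, and we integrate it as in the classical proof of the $L^p$ maximal theorem \cite[Chapter I]{Stein}.

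Section \ref{sec:optimal} follows, as does \cite{AH}, the methods of Lieb \cite{Lieb} and Lions \cite{Lions}, with a refined inequality to rule out vanishing; see \cite{PP,BSS} for other fractional settings.

\subsection{Side results}
Proposition \ref{prop:pointwise} gives the fractional pseudo-Poincar\'e inequality of \cite[Proposition 1.1]{AH} for all $p\in[1,+\infty]$, with no assumption on $\nabla p_\alpha/p_\alpha$. For $p>1$, Proposition \ref{prop:refined} upgrades the weak-type inequality of \cite[Lemma 4.3]{AH} to a strong-type one, again without that assumption.

\subsection{Organization}
Section \ref{sec:prelim} establishes the pointwise bound on $f-P_tf$, and Section \ref{sec:sobolev} deduces Theorem \ref{thm:sobolev} from it. Sections \ref{sec:spaces} and \ref{sec:optimal} are devoted to Theorems \ref{thm:density} and \ref{thm:optimizer}, and play no part in the proof of Theorem \ref{thm:sobolev}.

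\section{Notations and preliminaries}\label{sec:prelim}
From now on, $s=\alpha-1$, $\nu=\nu_\alpha$ and $D=D^{\alpha-1}=(D_1,\dots,D_d)$. We set $a_+=\max(a,0)$ and $\hat f(\xi)=\int f(x)e^{-i\langle x;\xi\rangle}dx$, so that $\hat h_t=e^{-t\Psi}$. The Schwartz space is denoted by $\mathcal S$. Since $1<\alpha<2$,
\begin{equation}\label{eq:moment}
\int_{\bbr^d}\min(1,|u|)\,|u|\,\nu(du)<+\infty.
\end{equation}
Hence $\Psi$ is of class $\mathcal C^1$ and, by Minkowski's inequality, $D$ maps $\mathcal S$ continuously into every $L^r$, $1\leq r\leq+\infty$. By the symmetry of $\nu$, for $f\in\mathcal S$,
\begin{equation}\label{eq:symbol}
\widehat{Df}(\xi)=i\hat f(\xi)\int_{\bbr^d}\sin\langle u;\xi\rangle\,u\,\nu(du)=i\hat f(\xi)\,\nabla\Psi(\xi).
\end{equation}

\begin{lem}\label{lem:kernel}
The density $p_\alpha$ is smooth and bounded, and $\nabla p_\alpha\in L^1$.
\end{lem}

\begin{proof}
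Let $\nu_1$ be the restriction of $\nu$ to $\{|u|>1\}$ and let $M$ be its total mass. Then $\Psi=\Psi_0+M-\hat\nu_1$, where
\[
\Psi_0(\xi)=\int_{|u|\leq1}\big(1-\cos\langle u;\xi\rangle\big)\,\nu(du).
\]
The function $\Psi_0$ is smooth, its derivatives of positive order are $O(1+|\xi|)$, and $\Psi_0(\xi)\geq c|\xi|^\alpha-2M$ by \eqref{eq:nondeg}. So $e^{-\Psi_0}=\hat\varphi$ for some $\varphi\in\mathcal S$. Also, $e^{\hat\nu_1-M}$ is the Fourier transform of the probability measure $\pi=e^{-M}\sum_{k\geq0}\nu_1^{*k}/k!$. Thus $p_\alpha=\varphi*\pi$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:pointwise}
Let $A=\|\nabla p_\alpha\|_1/s$. For each $t>0$, there is a probability density $m_t$ on $\bbr^d$ such that, for every $f\in\mathcal C_c^\infty(\bbr^d)$,
\begin{equation}\label{eq:pointwise}
|f-P_tf|\leq A\,t^{s/\alpha}\;m_t*|Df|.
\end{equation}
In particular, for $1\leq p\leq+\infty$,
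\begin{equation}\label{eq:poincare}
\|f-P_tf\|_p\leq A\,t^{s/\alpha}\|Df\|_p.
\end{equation}
\end{prop}

\begin{proof}
By scaling, $\|\nabla h_r\|_1=r^{-1/\alpha}\|\nabla p_\alpha\|_1$. Therefore
\[
K_t=-\frac1\alpha\int_0^t\nabla h_r\,dr\qquad\text{satisfies}\qquad\|K_t\|_1\leq A\,t^{s/\alpha}.
\]
By \eqref{eq:symbol} and Euler's identity $\langle\xi;\nabla\Psi(\xi)\rangle=\alpha\Psi(\xi)$, the integrable function $\sum_kK_{t,k}*D_kf$ has Fourier transform
\[
\hat f(\xi)\,\frac{\langle\xi;\nabla\Psi(\xi)\rangle}{\alpha}\int_0^te^{-r\Psi(\xi)}dr
=\hat f(\xi)\big(1-e^{-t\Psi(\xi)}\big).
\]
It is thus equal to $f-P_tf$, and \eqref{eq:pointwise} holds with $m_t=|K_t|/\|K_t\|_1$.
\end{proof}

\section{Sobolev embeddings}\label{sec:sobolev}
For $\beta>0$, consider the Besov-type norm
\[
[f]_\beta=\sup_{t>0}\,t^{\beta/\alpha}\|P_tf\|_\infty.
\]

\begin{prop}\label{prop:refined}
Let $1<p<q<+\infty$ and $\beta=sp/(q-p)$. Then, for every $f\in\mathcal C_c^\infty(\bbr^d)$ with $[f]_\beta<+\infty$,
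\begin{equation}\label{eq:refined}
\|f\|_q^q\leq2^{q-1}\,\frac{q-1}{p-1}\,A^p\,\|Df\|_p^p\;[f]_\beta^{q-p}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $f\neq0$ and, by homogeneity, $[f]_\beta=1$. Put $g=A|Df|$. Given $\lambda>0$, choose $t=\lambda^{-\alpha/\beta}$. Then $|P_tf|\leq\lambda$ and $t^{s/\alpha}=\lambda^{1-q/p}$, so \eqref{eq:pointwise} gives
\[
|f|-2\lambda\leq m_t*\big(\lambda^{1-q/p}g-\lambda\big)\leq m_t*\big(\lambda^{1-q/p}g-\lambda\big)_+.
\]
The last term is non-negative and $m_t$ has integral $1$. Hence
\begin{equation}\label{eq:level}
\int_{\bbr^d}\big(|f|-2\lambda\big)_+dx\leq\lambda^{1-q/p}\int_{\bbr^d}\big(g-\lambda^{q/p}\big)_+dx.
\end{equation}
Multiply by $\lambda^{q-2}$ and integrate over $\lambda>0$. Substitute $v=2\lambda$ on the left and $v=\lambda^{q/p}$ on the right. By Tonelli's theorem,
\[
2^{1-q}\int_{\bbr^d}\int_0^{+\infty}v^{q-2}\big(|f|-v\big)_+dv\,dx
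\leq\frac pq\int_{\bbr^d}\int_0^{+\infty}v^{p-2}(g-v)_+dv\,dx.
\]
Since $\int_0^{+\infty}v^{r-2}(a-v)_+dv=a^r/(r(r-1))$ for $r>1$ and $a\geq0$, this reads
\[
\frac{2^{1-q}}{q(q-1)}\,\|f\|_q^q\leq\frac{1}{q(p-1)}\,\|g\|_p^p,
\]
which is \eqref{eq:refined}.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{thm:sobolev}.}
Take $q=p_\alpha^*$. Then $(q-p)/(pq)=s/d$, so that $\beta=d/q$. By Jensen's inequality, $|P_tf|^q\leq h_t*|f|^q\leq t^{-d/\alpha}\|p_\alpha\|_\infty\|f\|_q^q$. In other words,
\begin{equation}\label{eq:ultra}
[f]_{d/q}\leq\|p_\alpha\|_\infty^{1/q}\,\|f\|_q.
\end{equation}
For $f\neq0$, insert this in \eqref{eq:refined}, divide by $\|f\|_q^{q-p}$ and take $p$-th roots. This gives \eqref{eq:sobolev} with the stated constant, which is finite by Lemma \ref{lem:kernel}.\hfill$\square$

\section{Homogeneous fractional Sobolev spaces}\label{sec:spaces}
In the rest of the paper, $1<p<d/s$, $q=p_\alpha^*$ and $\dot W=\dot W^{\alpha-1,p}$. For $f\in L^q$, the tempered distribution $Df$ is given by
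\begin{equation}\label{eq:weak}
\langle D_kf;\varphi\rangle=-\int_{\bbr^d}f\,D_k\varphi\,dx,\qquad\varphi\in\mathcal S.
\end{equation}
This agrees with \eqref{eq:D} on $\mathcal S$, by the symmetry of $\nu$. It is also the distribution used in \cite[Section 3]{AH}, where the small and the large jumps are transposed separately. By \eqref{eq:weak}, $D$ commutes with mollification, and weak convergence $f_n\to f$ in $L^q$ implies $Df_n\to Df$ in $\mathcal S'$.

For $\eta\in\mathcal C_c^\infty(\bbr^d)$ and $1\leq r\leq+\infty$, set $\eta^u=\eta-\eta(\cdot-u)$ and
\begin{align*}
c_r(\eta)&=\int_{\bbr^d}\|\eta^u\|_r\,|u|\,\nu(du),\\
T_\eta f(x)&=\int_{\bbr^d}f(x+u)\big(\eta(x+u)-\eta(x)\big)\,u\,\nu(du).
\end{align*}
The constant $c_r(\eta)$ is finite by \eqref{eq:moment}.

\begin{lem}\label{lem:leibniz}
For $\eta\in\mathcal C_c^\infty(\bbr^d)$ and $f\in L^q$, one has $D(\eta f)=\eta Df+T_\eta f$ and
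\begin{equation}\label{eq:commutator}
\|T_\eta f\|_p\leq\int_{\bbr^d}\|f\eta^u\|_p\,|u|\,\nu(du)\leq c_{d/s}(\eta)\,\|f\|_q.
\end{equation}
\end{lem}

\begin{proof}
The two inequalities are Minkowski's and H\"older's, since $1/p=1/q+s/d$. For $f\in\mathcal C_c^\infty(\bbr^d)$, the identity is immediate from \eqref{eq:D}. It extends to $L^q$ because each of its terms is continuous from $L^q$ to $\mathcal S'$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{thm:density}.}
The continuity of $D:L^q\to\mathcal S'$ shows that $\dot W$ is complete for the norm $\|f\|_q+\|Df\|_p$. Fix $\eta\in\mathcal C_c^\infty(\bbr^d)$ equal to $1$ near the origin, and let $\eta_R=\eta(\cdot/R)$. By scaling, $c_r(\eta_R)=R^{d/r-s}c_r(\eta)$. The case $r=d/s$ shows that the operators $T_{\eta_R}:L^q\to L^p$ are uniformly bounded. The case $r=+\infty$ and the first inequality in \eqref{eq:commutator} give
\[
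\|T_{\eta_R}f\|_p\leq R^{-s}c_\infty(\eta)\|f\|_p\longrightarrow0,\qquad R\to+\infty,
\]
for $f$ in $L^p\cap L^q$, which is dense in $L^q$. Thus $T_{\eta_R}f\to0$ in $L^p$ for every $f\in L^q$.

By Lemma \ref{lem:leibniz}, each $f\in\dot W$ is therefore the limit of $\eta_Rf$ for the above norm. Mollifying $\eta_Rf$, we see that $\mathcal C_c^\infty(\bbr^d)$ is dense. So \eqref{eq:sobolev} extends to $\dot W$, and $\|Df\|_p$ is a norm equivalent to $\|f\|_q+\|Df\|_p$.\hfill$\square$

\medskip
\noindent
By the same density, \eqref{eq:poincare} and \eqref{eq:refined} hold on $\dot W$ for the present $p$ and $q$. For the first, use Fatou's lemma; for the second, use \eqref{eq:ultra}, which is valid on $L^q$.

\section{Optimal fractional Sobolev embeddings}\label{sec:optimal}
We use the Br\'ezis--Lieb lemma \cite{BL}: if $(f_n)$ is bounded in $L^q$ and $f_n\to f$ almost everywhere, then $\|f_n\|_q^q-\|f_n-f\|_q^q\to\|f\|_q^q$.

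\medskip
\noindent
\textit{Proof of Theorem \ref{thm:optimizer}.}
By Theorem \ref{thm:density}, $S>0$. Let $f_n\in\dot W$ satisfy $\|f_n\|_q=1$ and $\|Df_n\|_p^p\to S$. We pass to subsequences without renaming them.

\smallskip
\noindent
\textbf{Step 1: a non-zero weak limit.} By \eqref{eq:refined}, there are $\delta>0$, $t_n>0$ and $x_n\in\bbr^d$ with $t_n^{d/(\alpha q)}|P_{t_n}f_n(x_n)|\geq\delta$. Replace $f_n$ by $t_n^{d/(\alpha q)}f_n(x_n+t_n^{1/\alpha}\,\cdot)$. This preserves $\|f_n\|_q$ and $\|Df_n\|_p$, and now $|\int p_\alpha f_n\,dx|\geq\delta$. We may assume that $f_n\to f$ weakly in $L^q$, and then $Df_n\to Df$ weakly in $L^p$. Thus $f\in\dot W$. Since $p_\alpha\in L^1\cap L^\infty$, we have $f\neq0$, so that $a=\|f\|_q^q\in(0,1]$.

\smallskip
\noindent
\textbf{Step 2: local convergence.} Let $r_n=f_n-f$. For fixed $t$, the functions $P_tr_n$ are uniformly bounded and tend to $0$ pointwise, by weak convergence. So, for $K$ compact, \eqref{eq:poincare} gives
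\[
\limsup_n\|r_n\|_{L^p(K)}\leq A\,t^{s/\alpha}\sup_n\|Dr_n\|_p.
\]
Letting $t\to0$ shows that $r_n\to0$ in $L^p_{\mathrm{loc}}$. We may then assume that $r_n\to0$ almost everywhere, whence $\|r_n\|_q^q\to1-a$ by the Br\'ezis--Lieb lemma.

Moreover, $T_\eta r_n\to0$ in $L^p$ for each $\eta\in\mathcal C_c^\infty(\bbr^d)$. Indeed, $\|r_n\eta^u\|_p\to0$ for each $u$, and $\|r_n\eta^u\|_p\leq2\|\eta^u\|_{d/s}$, so dominated convergence applies in \eqref{eq:commutator}. By Lemma \ref{lem:leibniz} and the definition of $S$, for every $\eta\in\bbr+\mathcal C_c^\infty(\bbr^d)$,
\begin{equation}\label{eq:localized}
S^{1/p}\|\eta r_n\|_q\leq\|D(\eta r_n)\|_p\leq\|\eta Df_n\|_p+\|\eta Df\|_p+o(1).
\end{equation}

\smallskip
\noindent
\textbf{Step 3: the remainder lives on atoms.} Let $X=\bbr^d\cup\{\infty\}$ be the one-point compactification. We may assume that $|r_n|^qdx\to\tau$ and $|Df_n|^pdx\to\rho$ weakly-$*$ as measures on $X$. Then $\tau(X)=1-a$ and $\rho(X)=S$. The measure $\omega=|Df|^pdx$ satisfies $\omega\leq\rho$, by weak lower semicontinuity. In the limit, \eqref{eq:localized} becomes
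\[
S^{1/p}\|\eta\|_{L^q(\tau)}\leq\|\eta\|_{L^p(\rho)}+\|\eta\|_{L^p(\omega)}.
\]
The admissible $\eta$ are dense in $\mathcal C(X)$, hence in $L^q(\tau+\rho)$, on which all three terms are continuous. Therefore, for every Borel set $E\subset X$,
\begin{equation}\label{eq:sets}
S^{1/p}\tau(E)^{1/q}\leq\rho(E)^{1/p}+\omega(E)^{1/p}\leq2\rho(E)^{1/p}.
\end{equation}
Let $Z$ be the countable set of atoms of $\rho$, and let $\varepsilon>0$. Each point of $X$ has an open neighborhood $U$ with $\rho(U\setminus Z)\leq\varepsilon$. By compactness, $X\setminus Z$ is a finite disjoint union of Borel sets $E_j$ with $\rho(E_j)\leq\varepsilon$. By \eqref{eq:sets},
\[
S^{q/p}\,\tau(X\setminus Z)\leq2^q\sum_j\rho(E_j)^{q/p}\leq2^q\,S\,\varepsilon^{q/p-1}.
\]
Since $q>p$, it follows that $\tau(X\setminus Z)=0$, that is, $\tau(Z)=1-a$.

\smallskip
\noindent
\textbf{Step 4: conclusion.} As $\omega(Z)=0$, the first inequality in \eqref{eq:sets} gives $\rho(Z)\geq S(1-a)^{p/q}$. Also $\rho(X\setminus Z)\geq\omega(X\setminus Z)=\|Df\|_p^p\geq Sa^{p/q}$. Adding,
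\[
S\geq S(1-a)^{p/q}+\|Df\|_p^p\geq S\big((1-a)^{p/q}+a^{p/q}\big).
\]
Because $p/q<1$ and $a>0$, this forces $a=1$ and $\|Df\|_p^p=S$.\hfill$\square$

\end{document}
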